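\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Two conjectures on quasiparabolic sets]
{A conjecture of Marberg, and bar operators for quasiparabolic subgroups
with short generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quasiparabolic set, Hecke algebra, bar operator, Bruhat graph,
$R$-polynomial \newline
Mathematics Subject Classification 2020: Primary 20C08; Secondary 05E16, 20F55}

\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
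\DeclareMathOperator{\Ht}{ht}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{idfn}[ithm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{abstract}
We study two conjectures on the quasiparabolic sets of Rains and Vazirani.
Marberg conjectured that a quasiparabolic set whose elements have
unique minimal representatives is a parabolic quotient.
We show that this holds for a Coxeter group if and only if
all the orders $m(s,t)$, $s \ne t$, are prime numbers.
Rains and Vazirani conjectured that the Hecke module of
a quasiparabolic subgroup has a bar operator.
In every Coxeter group, we prove this for the subgroups generated by
elements of length at most ten, and we prove it modulo $(q-1)^{3}$
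for all quasiparabolic subgroups.
Their conjecture remains open in general.
We show that it is equivalent to a combinatorial invariance statement,
and that it reduces to universal Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$.
For $s,t \in S$, write $m(s,t)$ for the order of $st$.
Set
\[
\CA:=\BZ[v,v^{-1}], \qquad q:=v^{2}, \qquad \xi:=v-v^{-1}.
\]
Let $\CH$ be the Hecke algebra of $(W,S)$ over $\CA$; its generators
$H_{s}$, $s \in S$, satisfy the braid relations and $H_{s}^{-1}=H_{s}-\xi$.
We denote by $T \mapsto \ol{T}$ the ring involution of $\CH$
given by $\ol{v}=v^{-1}$ and $\ol{H_{s}}=H_{s}^{-1}$.

\begin{idfn}[\cite{RV}] \label{idfn:QP}
A \emph{quasiparabolic $W$-set} is a $W$-set $X$ with a function
$\Ht:X \to \BZ$ such that $|\Ht(sx)-\Ht(x)| \le 1$ and the following hold,
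for all $x \in X$, $s \in S$, and reflections $r \in W$:
\begin{itemize}
\item[(QP1)] if $\Ht(rx)=\Ht(x)$, then $rx=x$;
\item[(QP2)] if $\Ht(rx)>\Ht(x)$ and $\Ht(srx)<\Ht(sx)$, then $rx=sx$.
\end{itemize}
A subgroup $G \subset W$ is \emph{quasiparabolic} if $W/G$ is quasiparabolic
for the function $\Ht(x):=\min\{\ell(w) \mid w \in x\}$.
\end{idfn}

The basic examples are the standard parabolic subgroups $W_{J}$, $J \subset S$,
and the centralizer of $(1\,2)(3\,4)\cdots(2n-1\ 2n)$ in $S_{2n}$.
Let $G$ be quasiparabolic, set $X:=W/G$, and write $o \in X$ for the trivial coset.
By \cite[Theorem~7.1]{RV}, the free $\CA$-module $\CM(X)$
with basis $\{M_{x}\}_{x \in X}$ is an $\CH$-module, with
\begin{equation} \label{eq:action}
H_{s}M_{x}=
\begin{cases}
M_{sx} & \text{if $\Ht(sx)>\Ht(x)$}, \\
M_{sx}+\xi M_{x} & \text{if $\Ht(sx)<\Ht(x)$}, \\
vM_{x} & \text{if $sx=x$}.
\end{cases}
\end{equation}
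A \emph{bar operator} on $\CM(X)$ is an additive map $\beta:\CM(X) \to \CM(X)$
such that
\begin{equation} \label{eq:bar}
\beta(M_{o})=M_{o}, \qquad
\beta(TM)=\ol{T}\,\beta(M) \quad (T \in \CH,\ M \in \CM(X)).
\end{equation}

Rains and Vazirani conjectured that a bar operator always exists
\cite[Conjecture~8.4]{RV}; we use the formulation of Marberg \cite{Mb}.
A bar operator gives $R$-polynomials, a canonical basis,
and $W$-graphs for $X$ \cite[Section~3]{Mb}.
It was constructed by Deodhar \cite{De} for $G=W_{J}$, and by Marberg \cite{Mb}
for the quasiparabolic classes of twisted involutions.
In the case $G=W_{J}$, each coset contains exactly one element of minimal length.
Marberg conjectured that this property characterizes the $W_{J}$
among the quasiparabolic subgroups \cite[Conjecture~5.1]{Mb}.
Our first result settles his conjecture for each Coxeter group.

\begin{ithm}[see Theorem~\ref{thm:unique}] \label{ithm:unique}
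Marberg's conjecture holds for $(W,S)$ if and only if
$m(s,t)$ is a prime number for all distinct $s,t \in S$.
\end{ithm}

Our second result is about the conjecture of Rains and Vazirani.
It makes no assumption on $(W,S)$, and it uses no classification.

\begin{ithm}[see Theorems~\ref{thm:cube} and \ref{thm:short}] \label{ithm:bar}
Let $G \subset W$ be a quasiparabolic subgroup, and $X=W/G$.
\begin{enumerate}
\item The module $\CM(X)/(q-1)^{3}\CM(X)$ has a bar operator.
\item If $G$ is generated by elements of length at most $10$,
then $\CM(X)$ has a bar operator.
\end{enumerate}
\end{ithm}

We do not prove the conjecture of Rains and Vazirani in full.
Theorem~\ref{thm:equiv} describes what is left: the conjecture is equivalent
to the assertion that the $R$-polynomials of a lower interval in
a quasiparabolic set depend only on its unlabeled Bruhat graph.
For Coxeter groups themselves, combinatorial invariance for lower intervals is
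due to Brenti, Caselli, and Marietti \cite{BCM}, and a proof for all intervals
is given in the preprint \cite{OAI}.
Marietti \cite{Mr1} proved a parabolic version in which one is given
the whole interval in $W$, together with its minimal coset representatives.

Computing $R$-polynomials from matchings, without reference to the group,
is an idea of \cite{BCM}; it was extended to matchings with fixed points
in \cite{Mr2,CM}. For matchings of a poset, the result can depend on
the choices made \cite{Mr2}. Our matchings respect the whole Bruhat graph,
and this removes the dependence up to order two in $q-1$.
For $X=W$, the relation between Bruhat paths and
the coefficients of $R$-polynomials is due to Dyer \cite{Dy}.

The plan of the paper is the following.
Section~\ref{sec:graph} treats matchings of graded graphs, with no Coxeter group
present; its main result is Theorem~\ref{thm:exp}.
Section~\ref{sec:prelim} collects what we need on quasiparabolic sets.
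In Section~\ref{sec:main}, we give the precise statements,
and two sufficient conditions for the existence of a bar operator.
Section~\ref{sec:small} computes the $R$-polynomials of short intervals.
The results on bar operators are proved in Section~\ref{sec:prfbar},
and Marberg's conjecture is decided in Section~\ref{sec:prfunique}.

\section{Matchings of graded graphs.}
\label{sec:graph}

\subsection{Matchings and Hecke operators.}

A \emph{graded graph} is a set $\Gamma$ with a function
$\Ht:\Gamma \to \BZ_{\ge 0}$ and, for each $x \in \Gamma$,
a finite set $N(x) \subset \Gamma$ of elements of height less than $\Ht(x)$.
We write $z \to x$ if $z \in N(x)$, and then call $z$ and $x$ \emph{adjacent}.
An \emph{ideal} is a subset $K \subset \Gamma$ with $N(x) \subset K$
for all $x \in K$; it is again a graded graph.

\begin{dfn} \label{dfn:matching}
A \emph{matching} of $\Gamma$ is a map $s:\Gamma \to \Gamma$ with $s^{2}=1$
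such that, for all $x \in \Gamma$,
\begin{itemize}
\item[(M1)] if $sx \ne x$, then $x$ and $sx$ are adjacent, and
$|\Ht(sx)-\Ht(x)|=1$;
\item[(M2)] $s\bigl(N(x) \setminus \{sx\}\bigr)=N(sx) \setminus \{x\}$.
\end{itemize}
\end{dfn}

For a matching $s$, we therefore have
\begin{equation} \label{eq:N}
N(sx)=
\begin{cases}
\{x\} \sqcup sN(x) & \text{if $\Ht(sx)>\Ht(x)$}, \\
sN(x) & \text{if $sx=x$}.
\end{cases}
\end{equation}
Let $\CM(\Gamma)$ be the free $\CA$-module with basis $\{M_{x}\}_{x \in \Gamma}$.
Formula \eqref{eq:action} attaches to each matching $s$ an operator $H_{s}$
on $\CM(\Gamma)$, whose inverse is $H_{s}-\xi$.
We also define an operator $A$, which depends only on the graph, by
\begin{equation*}
AM_{x}:=\sum_{z \in N(x)}M_{z}.
\end{equation*}

\subsection{An approximate bar operator.}

We make $\Lambda:=\BQ[\ve]/(\ve^{3})$ into an $\CA$-algebra by $v \mapsto e^{\ve}$.
Then $\xi \mapsto 2\ve$, and the bar involution corresponds to $\ve \mapsto -\ve$.
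Let $\iota$ be the involution of $\Lambda \otimes_{\CA} \CM(\Gamma)$
which fixes each $M_{x}$ and replaces $\ve$ by $-\ve$ in the coefficients.

\begin{thm} \label{thm:exp}
Set $\beta:=e^{-2\ve A}\circ\iota$. For every matching $s$ of $\Gamma$, we have
$\beta H_{s}=H_{s}^{-1}\beta$ on $\Lambda \otimes_{\CA} \CM(\Gamma)$.
\end{thm}

\begin{proof}
Define operators $P$ and $Z$ by $PM_{x}:=M_{sx}$ and
$ZM_{x}:=(\Ht(x)-\Ht(sx))M_{x}$, and set $C:=H_{s}-\xi/2$.
By \eqref{eq:action}, we have $C \equiv P+\ve Z \pmod{\ve^{2}}$.
We claim that
\begin{equation} \label{eq:comm}
AP-PA=-Z.
\end{equation}
If $\Ht(sx)>\Ht(x)$, then \eqref{eq:N} gives $AM_{sx}-PAM_{x}=M_{x}$.
If $\Ht(sx)<\Ht(x)$, then \eqref{eq:N}, applied to $sx$, gives
$AM_{x}=M_{sx}+PAM_{sx}$, and hence $AM_{sx}-PAM_{x}=-M_{x}$.
If $sx=x$, then $AM_{x}-PAM_{x}=0$. This gives \eqref{eq:comm}.

By \eqref{eq:comm}, the operator $L:=e^{\ve A}Ce^{-\ve A}$ has
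no term of degree one in $\ve$. Since $\ve^{3}=0$, we get $\iota L\iota=L$, that is,
\begin{equation*}
e^{-\ve A}(\iota C\iota)e^{\ve A}=e^{\ve A}Ce^{-\ve A}.
\end{equation*}
This says that $\beta C=C\beta$. Therefore
$\beta H_{s}=\beta(C+\xi/2)=(C-\xi/2)\beta=H_{s}^{-1}\beta$.
\end{proof}

\subsection{Extension of matchings.}

\begin{prop} \label{prop:extend}
Let $K_{1},\dots,K_{n}$ be ideals of a graded graph $\Gamma$, and
let $s_{j}$ be a matching of $K_{j}$ for $1 \le j \le n$.
Then $\Gamma$ is an ideal of a graded graph $\ha{\Gamma}$ such that
each $s_{j}$ extends to a matching of $\ha{\Gamma}$.
\end{prop}

\begin{proof}
Consider first one matching $s$ of an ideal $K$.
For each $y \in \Gamma \setminus K$, adjoin a new element $sy$.
Then $s$ becomes an involution of the enlarged set $\Gamma'$. We set
\begin{equation*}
\Ht(sy):=\Ht(y)+1, \qquad N(sy):=\{y\} \cup sN(y)
\qquad (y \in \Gamma \setminus K).
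\end{equation*}
For $z \in N(y)$, we have $\Ht(sz) \le \Ht(z)+1 \le \Ht(y)$.
Hence $\Gamma'$ is a graded graph, and $\Gamma$ is an ideal of it.
Also, $y \notin sN(y)$ because $sy \notin \Gamma$.
Thus (M1) and (M2) hold at $y$ and at $sy$ by construction.
They hold at each $x \in K$ because $N(x) \subset K$.
So $s$ is a matching of $\Gamma'$, and every ideal of $\Gamma$
is still an ideal of $\Gamma'$.

Now apply this step to $s_{1},\dots,s_{n},s_{1},\dots,s_{n},\dots$ in turn,
each time with the current domain of $s_{j}$ as the ideal $K$.
The union $\ha{\Gamma}$ of the resulting graphs has the required properties.
\end{proof}

\section{Quasiparabolic sets and Bruhat graphs.}
\label{sec:prelim}

\subsection{Notation for quasiparabolic sets.}

An element $x$ of a quasiparabolic $W$-set is \emph{$W$-minimal}
(resp., \emph{$W$-maximal}) if $\Ht(sx) \ge \Ht(x)$
(resp., $\Ht(sx) \le \Ht(x)$) for all $s \in S$.
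We use the following facts from \cite[Section~2]{RV}.
\begin{itemize}
\item[(F1)] A quasiparabolic $W$-set is a quasiparabolic $W_{J}$-set
for each $J \subset S$.
\item[(F2)] Each orbit has at most one $W$-minimal element, and
at most one $W$-maximal element.
\item[(F3)] If $o$ is $W$-minimal and $\Ht(o)=0$, then
$\Ht(x)=\min\{\ell(w) \mid wo=x\}$ for all $x \in Wo$.
In particular, the stabilizer of $o$ is a quasiparabolic subgroup.
\end{itemize}

From now on, $G \subset W$ is a quasiparabolic subgroup, $X=W/G$, and
$o$ is the trivial coset.
A \emph{reduced word} for $x \in X$ is a sequence $\ba=(a_{1},\dots,a_{n})$
in $S$ such that $x=a_{n}\cdots a_{1}o$ and $n=\Ht(x)$.
In this case $M_{x}=H_{a_{n}}\cdots H_{a_{1}}M_{o}$, and we set
\begin{equation} \label{eq:B}
B(\ba):=H_{a_{n}}^{-1}\cdots H_{a_{1}}^{-1}M_{o}
=\sum_{z \in X}R_{z}(\ba)M_{z}, \qquad R_{z}(\ba) \in \CA.
\end{equation}
A bar operator must send $M_{x}$ to $B(\ba)$.
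When it exists, the $R_{z}(\ba)$ are the $R$-polynomials of $X$, up to normalization.

\subsection{Bruhat graph.}

For $x \in X$, let $N(x)$ be the set of elements $rx$ such that
$r$ is a reflection and $\Ht(rx)<\Ht(x)$.
The resulting directed graph is the \emph{Bruhat graph} of $X$;
it has no labels and no multiple edges.
The \emph{Bruhat order} $\le$ is the partial order that it generates,
and we set $[o,x]:=\{z \in X \mid z \le x\}$.

\begin{lem}[{Lifting property; \cite[Lemma~5.7]{RV}}] \label{lem:lifting}
Let $z \le x$ in $X$, and $s \in S$.
If $sx \le x$, then $sz \le x$. If $z \le sz$, then $z \le sx$.
\end{lem}

\begin{prop} \label{prop:dict}
\mbox{}
\begin{enumerate}
\item The Bruhat graph of $X$ is a graded graph, each $s \in S$ is
a matching of it, and $\# N(x)=\Ht(x)$ for all $x \in X$.
\item If $W$ acts on a graded graph $\Gamma$ so that each $s \in S$ is a matching,
then $\Gamma$ is a quasiparabolic $W$-set.
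\end{enumerate}
\end{prop}

\begin{proof}
(1) Condition (M1) follows from (QP1).
Let $z \in N(x) \setminus \{sx\}$, say $x=rz$.
Then $sx=(srs)(sz)$ and $sx \ne sz$, so $\Ht(sx) \ne \Ht(sz)$ by (QP1).
Since $rz \ne sz$, (QP2) excludes $\Ht(sx)<\Ht(sz)$.
Hence $sz \in N(sx) \setminus \{x\}$.
The same argument for $sx$ gives the opposite inclusion in (M2).
Since $N(o)=\emptyset$, formula \eqref{eq:N} shows by induction
that $\# N(x)=\Ht(x)$.

(2) By (M1) and (M2), each $w \in W$ preserves adjacency.
If $r=wsw^{-1}$ and $y=w^{-1}x$, then $\{x,rx\}=w\{y,sy\}$.
Hence $rx$ is equal or adjacent to $x$, which gives (QP1).
If $\Ht(rx)>\Ht(x)$, then $x \in N(rx)$. If also $rx \ne sx$,
then $sx \in N(srx)$ by (M2), and so $\Ht(sx)<\Ht(srx)$. This is (QP2).
\end{proof}

\subsection{Even double cover.}
\label{subsec:cover}

The set $X$ is \emph{even} if $sx \ne x$ for all $s \in S$ and $x \in X$.
Let $\ti{W}:=W \times \langle s_{0} \rangle$, where $s_{0}$ is
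a new simple reflection, and let $\ti{\CH}$ be its Hecke algebra.
Set $\ti{X}:=X \times \{0,1\}$ and $\Ht(x,j):=\Ht(x)+j$, and define
\begin{equation*}
s_{0}(x,j):=(x,1-j), \qquad
s(x,j):=
\begin{cases}
(sx,j) & \text{if $sx \ne x$}, \\
(x,1-j) & \text{if $sx=x$}
\end{cases}
\qquad (s \in S).
\end{equation*}
By \cite[Theorem~3.5]{RV}, $\ti{X}$ is an even quasiparabolic $\ti{W}$-set
(our $(x,j)$ is written $(x,\Ht(x)+j \bmod 2)$ there).
It is transitive, with minimal element $\ti{o}:=(o,0)$.
Each simple reflection changes the parity of the height, so for $g \in G$
the element $\ti{g}:=g\,s_{0}^{\ell(g)}$ fixes $\ti{o}$.

Let $\pi:\ti{\CH} \to \CH$ be the $\CA$-algebra homomorphism with
$\pi(H_{s})=H_{s}$ for $s \in S$, and $\pi(H_{s_{0}})=v$.
It commutes with the bar involutions.
We also write $\pi$ for the $\CA$-linear surjection
$\CM(\ti{X}) \to \CM(X)$, $M_{(x,j)} \mapsto v^{j}M_{x}$.
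From \eqref{eq:action} and $1+\xi v=v^{2}$, we obtain
\begin{equation} \label{eq:pi}
\pi(TM)=\pi(T)\pi(M) \qquad (T \in \ti{\CH},\ M \in \CM(\ti{X})).
\end{equation}
The kernel of this surjection is spanned by the elements
$(H_{s_{0}}-v)M_{(x,0)}$, so it equals $(H_{s_{0}}-v)\CM(\ti{X})$.

\section{Main results.}
\label{sec:main}

\subsection{Conjecture due to Marberg.}

For $x \in X$, set $\CR(x):=\{w \in W \mid wo=x,\ \ell(w)=\Ht(x)\}$.
By (F3), Marberg's conjecture can be stated for subgroups as follows.

\begin{conj}[{\cite[Conjecture~5.1]{Mb}}] \label{conj:M}
Let $G \subset W$ be a quasiparabolic subgroup such that $\#\CR(x)=1$
for all $x \in W/G$. Then $G=W_{J}$ for some $J \subset S$.
\end{conj}

\begin{thm} \label{thm:unique}
Conjecture~\ref{conj:M} holds for $(W,S)$ if and only if
$m(s,t)$ is a prime number for all distinct $s,t \in S$.
\end{thm}

For instance, the conjecture holds for all simply laced groups and
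in types $H_{3}$ and $H_{4}$, and it fails in types $B_{n}$ ($n \ge 2$),
$F_{4}$, and $G_{2}$.

\subsection{Conjecture due to Rains and Vazirani.}

\begin{conj}[{\cite[Conjecture~8.4]{RV}; see \cite[Section~1]{Mb}}] \label{conj:RV}
For every quasiparabolic subgroup $G \subset W$,
the module $\CM(W/G)$ has a bar operator.
\end{conj}

There is a second module, in which $v$ is replaced by $-v^{-1}$ in the last case
of \eqref{eq:action}. It has a bar operator if and only if $\CM(X)$ does
\cite[Section~3.1]{Mb}, so we discuss only $\CM(X)$.
Bar operators on $\CM(X)/\xi^{3}\CM(X)$ are again defined by \eqref{eq:bar};
note that $\xi\CA=(q-1)\CA$.

\begin{thm} \label{thm:cube}
The module $\CM(X)/\xi^{3}\CM(X)$ has a bar operator.
Moreover, let $\ba$ and $\bb$ be reduced words for $x \in X$, and let $z \in X$.
If $\Ht(x)-\Ht(z) \le 4$ or $\Ht(x) \le 5$, then $R_{z}(\ba)=R_{z}(\bb)$.
\end{thm}

In the next theorem we also allow generators of one special form,
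with no bound on their length.

\begin{dfn} \label{dfn:inert}
An element $g \in G$ is \emph{inert} if it can be written as
$g=a_{1}\cdots a_{n}\,\rho\,a_{n}\cdots a_{1}$, with $n \ge 0$ and $a_{i} \in S$,
in such a way that
\begin{itemize}
\item $\rho \in S$, or $\rho=(st)^{k}$ with distinct $s,t \in S$ and $k \ge 1$;
\item $\rho$ fixes $a_{i_{p}}\cdots a_{i_{1}}o$
for all $p \ge 0$ and $1 \le i_{1}<\cdots<i_{p} \le n$.
\end{itemize}
\end{dfn}

\begin{thm} \label{thm:short}
Assume that the quasiparabolic subgroup $G$ is generated by elements
each of which has length at most $10$ or is inert.
Then $\CM(W/G)$ has a bar operator.
\end{thm}

\begin{rem} \label{rem:supply}
Such subgroups are plentiful. Take a graded graph of height at most $4$ with
an element $o$ of height $0$, and any $n$ matchings of ideals of it.
By Propositions~\ref{prop:extend} and \ref{prop:dict}\,(2),
the stabilizer of $o$ is a quasiparabolic subgroup of
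the free product of $n$ groups of order two.
The construction of $\ha{\Gamma}$ only attaches trees to the Schreier graph,
so this stabilizer is generated by elements of length at most $9$.
\end{rem}

A Coxeter group is \emph{universal} if $m(s,t)=\infty$ for all $s \ne t$.

\begin{thm} \label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj:RV} holds for all Coxeter groups of finite rank.
\item Conjecture~\ref{conj:RV} holds for all universal Coxeter groups of finite rank.
\item Let $X=W/G$ and $X'=W'/G'$ be quasiparabolic sets for
two Coxeter groups of finite rank, and let $\ba$ and $\bb$ be
reduced words for $x \in X$ and $x' \in X'$.
If $\phi:[o,x] \to [o',x']$ is an isomorphism of Bruhat graphs, then
$R_{z}(\ba)=R_{\phi(z)}(\bb)$ for all $z \le x$.
\end{enumerate}
\end{thm}

\subsection{Reduction of the existence problem.}

We give two sufficient conditions for the existence of a bar operator.

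\begin{lem} \label{lem:descend}
Let $f \in \{0,\xi^{3}\}$. Assume that $B(\ba)-B(\bb) \in f\CM(\ti{X})$
whenever $\ba$ and $\bb$ are reduced words for the same element of $\ti{X}$.
Then $\CM(X)/f\CM(X)$ has a bar operator.
\end{lem}

\begin{proof}
This is a variant of an argument in \cite[Section~3.1]{Mb}.
Let $\beta$ be the antilinear map on $\CM(\ti{X})/f\CM(\ti{X})$ which sends
$M_{y}$ to $B(\ba)$, where $\ba$ is any reduced word for $y$.
Let $s \in S \cup \{s_{0}\}$, and let $y \in \ti{X}$ satisfy $\Ht(sy)>\Ht(y)$.
Appending $s$ to a reduced word for $y$, we get
$\beta(H_{s}M_{y})=\beta(M_{sy})=H_{s}^{-1}\beta(M_{y})$. Consequently,
\begin{equation*}
\beta(H_{s}M_{sy})=\beta(M_{y})-\xi\beta(M_{sy})=(H_{s}-\xi)\beta(M_{sy})
=H_{s}^{-1}\beta(M_{sy}).
\end{equation*}
Since $\ti{X}$ is even, these cases cover all basis vectors,
and $\beta$ is a bar operator.
The element $H_{s_{0}}-v$ is bar invariant, so $\beta$ preserves its image.
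By Section~\ref{subsec:cover}, $\beta$ induces
a bar operator on $\CM(X)/f\CM(X)$.
\end{proof}

We identify $\CH/(v-1)\CH$ with the group ring $\BZ W$, and
$\CM(X)/(v-1)\CM(X)$ with the permutation module $\BZ X$.
We call $g \in G$ \emph{liftable} if there is $T_{g} \in \CH$ such that
\begin{equation} \label{eq:lift}
T_{g} \equiv g \pmod{v-1}, \qquad
T_{g}M_{o}=M_{o}, \qquad \ol{T_{g}}\,M_{o}=M_{o}.
\end{equation}

\begin{prop} \label{prop:lift}
If $G$ is generated by liftable elements, then $\CM(X)$ has a bar operator.
\end{prop}

\begin{proof}
Let $I \subset \CH$ be the annihilator of $M_{o}$, and let $I_{0}$ be the left ideal
generated by the elements $T_{g}-1$, where $g$ runs over the liftable generators.
By \eqref{eq:lift}, both $I_{0}$ and $\ol{I_{0}}$ are contained in $I$.

Let $T \in I$. Its image in $\BZ W$ annihilates $o \in \BZ X$, and therefore lies in
the left ideal generated by the elements $g-1$.
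Hence $T=T_{0}+(v-1)T'$ with $T_{0} \in I_{0}$ and $T' \in \CH$.
Since $\CM(X)$ is torsion-free, we have $T' \in I$, and
\begin{equation*}
\ol{T}M_{o}=(v^{-1}-1)\,\ol{T'}M_{o}.
\end{equation*}
Repeating this for $T'$, we find that $\ol{T}M_{o}$ is divisible by
every power of $v-1$, so it is zero. Thus $\ol{I} \subset I$.
As $\CM(X)=\CH M_{o}$, the formula $\beta(TM_{o}):=\ol{T}M_{o}$
defines a bar operator.
\end{proof}

\section{$R$-polynomials of short intervals.}
\label{sec:small}

In this section we assume that $X$ is even.

\begin{lem} \label{lem:shape}
Let $\ba$ be a reduced word for $x$, let $z \in X$, and set $d:=\Ht(x)-\Ht(z)$.
If $z \not\le x$, then $R_{z}(\ba)=0$. If $z \le x$, then
\begin{equation*}
R_{z}(\ba) \in (-\xi)^{d}+\sum_{1 \le i \le d/2}\BZ\,\xi^{d-2i}.
\end{equation*}
\end{lem}

\begin{proof}
We use induction on $\Ht(x)$, the case $x=o$ being clear.
Write $\ba=(\ba',s)$, so that $\ba'$ is a reduced word for $y:=sx<x$.
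From $B(\ba)=(H_{s}-\xi)B(\ba')$, we get
\begin{equation*}
R_{z}(\ba)=
\begin{cases}
R_{sz}(\ba') & \text{if $sz<z$}, \\
R_{sz}(\ba')-\xi R_{z}(\ba') & \text{if $sz>z$}.
\end{cases}
\end{equation*}
In the first case, Lemma~\ref{lem:lifting} shows that $z \le x$ if and only if
$sz \le y$, and we have $\Ht(y)-\Ht(sz)=d$.
In the second case, the same lemma shows that $z \le x$ if and only if $z \le y$;
also $sz \le y$ implies $z \le y$. Here $\Ht(y)-\Ht(z)=d-1$ and
$\Ht(y)-\Ht(sz)=d-2$.
In both cases the assertion follows from the induction hypothesis.
\end{proof}

\begin{prop} \label{prop:small}
Let $\ba$ and $\bb$ be reduced words for $x \in X$.
\begin{enumerate}
\item We have $B(\ba)-B(\bb) \in \xi^{3}\CM(X)$.
\item If $\Ht(x)-\Ht(z) \le 4$, then $R_{z}(\ba)=R_{z}(\bb)$.
\item If $\Ht(x) \le 5$, then $B(\ba)=B(\bb)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition~\ref{prop:dict}\,(1), Theorem~\ref{thm:exp} applies to
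the Bruhat graph. The map $\beta$ of that theorem fixes $M_{o}$, since $AM_{o}=0$.
Applying it to $M_{x}=H_{a_{n}}\cdots H_{a_{1}}M_{o}$, we obtain
\begin{equation} \label{eq:second}
B(\ba)=\Bigl(1-\xi A+\tfrac{1}{2}\xi^{2}A^{2}\Bigr)M_{x}
\qquad \text{in $\Lambda \otimes_{\CA} \CM(X)$}.
\end{equation}
The right-hand side does not involve $\ba$.
Hence $D_{z}:=R_{z}(\ba)-R_{z}(\bb)$ maps to $0$ in $\Lambda$.
By Lemma~\ref{lem:shape}, $D_{z}$ is a polynomial in $\xi$.
Since $\xi \mapsto 2\ve$, it is divisible by $\xi^{3}$.

(2) By Lemma~\ref{lem:shape}, $D_{z}$ has degree at most $2$ in $\xi$.
So it vanishes by (1).

(3) By (2), we have $D_{z}=0$ for all $z \ne o$.
Let $\lambda:\CM(X) \to \CA$ be the $\CA$-linear map with
$\lambda(M_{z})=v^{\Ht(z)}$. By \eqref{eq:action},
$\lambda(H_{s}M)=v\lambda(M)$ for all $s \in S$ and $M \in \CM(X)$.
Thus $\lambda(B(\ba))=v^{-\Ht(x)}=\lambda(B(\bb))$, and hence $D_{o}=0$.
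\end{proof}

\begin{rem} \label{rem:third}
Formula \eqref{eq:second} cannot be continued by a term $c\,\xi^{3}A^{3}$
with a universal constant $c$.
Take $X=W$ of type $A_{1} \times A_{1} \times A_{1}$ or $A_{2}$, and let $x$ be
the longest element. In both cases the coefficient of $\xi^{3}$ in $R_{o}(\ba)$
is $-1$, but the numbers of directed paths of length three from $o$ to $x$
are $6$ and $4$. This is where our method stops.
\end{rem}

\section{Proofs of Theorems~\ref{thm:cube}, \ref{thm:short}, and \ref{thm:equiv}.}
\label{sec:prfbar}

We no longer assume that $X$ is even.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The first assertion follows from Lemma~\ref{lem:descend} and
Proposition~\ref{prop:small}\,(1), applied to $\ti{X}$.
A reduced word $\ba$ for $x$ is also a reduced word for $(x,0) \in \ti{X}$,
and \eqref{eq:pi} gives
\begin{equation*}
R_{z}(\ba)=R_{(z,0)}(\ba)+vR_{(z,1)}(\ba).
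\end{equation*}
The second assertion now follows from Proposition~\ref{prop:small}\,(2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Proposition~\ref{prop:lift}, it suffices to show that
generators of both kinds are liftable.

Assume first that $g \in G$ and $\ell(g) \le 10$.
The length $n$ of $\ti{g}$ is the least even number that is $\ge \ell(g)$,
so $n \le 10$. Write $\ti{g}=a_{n}\cdots a_{1}$ with $a_{i} \in S \cup \{s_{0}\}$,
and set
\begin{equation*}
y_{i}:=a_{i}\cdots a_{1}\ti{o}, \qquad
e_{i}:=\Ht(y_{i})-\Ht(y_{i-1}) \in \{\pm 1\}, \qquad
T:=H_{a_{n}}^{e_{n}}\cdots H_{a_{1}}^{e_{1}} \in \ti{\CH}.
\end{equation*}
Since $y_{0}=y_{n}=\ti{o}$, we have $\Ht(y_{i}) \le \min\{i,n-i\} \le 5$.
By Proposition~\ref{prop:small}\,(3), the vector $B_{i}:=B(\bb)$ is the same
for all reduced words $\bb$ for $y_{i}$.
Appending $a_{i}$ to a reduced word for the lower of $y_{i-1}$ and $y_{i}$,
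we see that
\begin{equation*}
M_{y_{i}}=H_{a_{i}}^{e_{i}}M_{y_{i-1}}, \qquad
B_{i}=H_{a_{i}}^{-e_{i}}B_{i-1} \qquad (1 \le i \le n).
\end{equation*}
As $B_{0}=B_{n}=M_{\ti{o}}$, both $T$ and $\ol{T}$ fix $M_{\ti{o}}$.
By \eqref{eq:pi}, the element $T_{g}:=\pi(T)$ satisfies \eqref{eq:lift}.

Assume next that $g=a_{1}\cdots a_{n}\rho a_{n}\cdots a_{1}$ is inert. Set
\begin{equation*}
T_{\rho}:=
\begin{cases}
v^{-1}H_{s} & \text{if $\rho=s \in S$}, \\
(H_{s}H_{t}H_{s}\cdots)(H_{t}H_{s}H_{t}\cdots)^{-1} & \text{if $\rho=(st)^{k}$},
\end{cases}
\end{equation*}
where each of the two products has $k$ factors. Then $T_{\rho} \equiv \rho \pmod{v-1}$.
We claim that $T_{\rho}$ and $\ol{T_{\rho}}$ fix $M_{z}$ whenever $\rho z=z$.
For $\rho=s$, this is the last case of \eqref{eq:action}.
For $\rho=(st)^{k}$, let $O$ be the orbit of $z$ under $\langle s,t \rangle$.
The subgroup $\langle \rho \rangle$ is normal in $\langle s,t \rangle$,
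so it acts trivially on $O$.
If $k=1$, then $H_{s}=H_{t}$ on the span of $\{M_{y}\}_{y \in O}$.
If $k \ge 2$, then $O$ is a quasiparabolic set for the dihedral group of order $2k$,
because the reflections of that group act on $O$ as reflections of $W$ do.
By \cite[Theorem~7.1]{RV}, the operators $H_{s}$ and $H_{t}$ satisfy
the braid relation of length $k$ on this span, and so do their inverses.
The claim follows in both cases.

Now set $U:=H_{a_{n}}\cdots H_{a_{1}}$. Both $UM_{o}$ and $\ol{U}M_{o}$ are
linear combinations of vectors $M_{z}$ with $z=a_{i_{p}}\cdots a_{i_{1}}o$,
and $\rho$ fixes all these $z$.
Hence $T_{g}:=U^{-1}T_{\rho}U$ satisfies \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The implication (1) $\Rightarrow$ (2) is trivial.
For (3) $\Rightarrow$ (1), apply (3) to the identity maps of the lower intervals
of $\ti{X}$. Together with Lemma~\ref{lem:shape}, this verifies
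the hypothesis of Lemma~\ref{lem:descend} for $f=0$.

Assume (2), and let $\phi$, $\ba$, $\bb$ be as in (3).
By Proposition~\ref{prop:dict}\,(1), $\phi$ preserves heights.
We use it to identify the two intervals with one graded graph $\Gamma$,
and set $n:=\Ht(x)$. For $0 \le i \le n$, consider the ideals
\begin{equation*}
K_{i}:=[o,\,a_{i}\cdots a_{1}o], \qquad K_{i}':=[o',\,b_{i}\cdots b_{1}o']
\end{equation*}
of $\Gamma$. By Lemma~\ref{lem:lifting}, for $i \ge 1$ the letter $a_{i}$ restricts to
a matching $\ha{a}_{i}$ of $K_{i}$, and $b_{i}$ restricts to
a matching $\ha{b}_{i}$ of $K_{i}'$.
Extend these $2n$ matchings to a graded graph $\ha{\Gamma}$
by Proposition~\ref{prop:extend}. They define an action on $\ha{\Gamma}$ of
the universal Coxeter group of rank $2n$.
By Proposition~\ref{prop:dict}\,(2) and (F3), the orbit $Y$ of $o$ is
the coset space of a quasiparabolic subgroup. The sequences
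$\ha{\ba}:=(\ha{a}_{1},\dots,\ha{a}_{n})$ and
$\ha{\bb}:=(\ha{b}_{1},\dots,\ha{b}_{n})$ are reduced words for $x$ in $Y$.
By (2), $\CM(Y)$ has a bar operator, and so $B(\ha{\ba})=B(\ha{\bb})$.

Since $K_{i-1} \subset K_{i}$, induction on $i$ shows that
$H_{a_{i}}^{-1}\cdots H_{a_{1}}^{-1}M_{o}$ is supported on $K_{i}$, and that it is
the same vector whether it is computed in $X$ or, with the $\ha{a}_{j}$, in $Y$.
Thus $B(\ba)=B(\ha{\ba})$. Likewise $B(\bb)=B(\ha{\bb})$, and (3) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:unique}.}
\label{sec:prfunique}

\subsection{The case of prime orders.}

Assume that all $m(s,t)$, $s \ne t$, are prime, and that $\CR(x)=\{w_{x}\}$
for each $x \in X$. Set $J:=S \cap G$. We claim that
\begin{equation} \label{eq:wall}
sx=x \quad \Longrightarrow \quad w_{x}^{-1}sw_{x} \in J
\qquad (s \in S,\ x \in X).
\end{equation}
We argue by induction on $\Ht(x)$; for $x=o$ this is the definition of $J$.
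Let $x \ne o$, choose $t \in S$ with $tx<x$, and set $p:=m(s,t)$.
The stabilizer of $x$ in $D:=\langle s,t \rangle$ contains $s$ but not $t$.
Since $\langle s \rangle$ has prime index $p$ in $D$,
this stabilizer is $\langle s \rangle$.
Let $c_{i}:=\cdots tst$ be the alternating product with $i$ factors.
Then $Dx$ consists of the $p$ distinct elements $x_{i}:=c_{i}x$, $0 \le i \le p-1$.
The element $s':=c_{p-1}sc_{p-1}^{-1}$ belongs to $\{s,t\}$ by the braid relation,
and it fixes $x_{p-1}$.

The heights of consecutive $x_{i}$ differ by $\pm 1$, and $x_{0}$ is $D$-maximal.
If the height increased at some step, then the last element of that increasing run
would be a second $D$-maximal element, contrary to (F1) and (F2).
Hence $\Ht(x_{p-1})=\Ht(x)-(p-1)$, and so $c_{p-1}^{-1}w_{x_{p-1}} \in \CR(x)$.
By uniqueness, this element is $w_{x}$. Therefore
\begin{equation*}
w_{x}^{-1}sw_{x}=w_{x_{p-1}}^{-1}\,s'\,w_{x_{p-1}} \in J
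\end{equation*}
by the induction hypothesis, which gives \eqref{eq:wall}.

If $sx \ne x$, then uniqueness gives $w_{sx}=sw_{x}$.
Together with \eqref{eq:wall}, this shows that the map
$X \to W/W_{J}$, $x \mapsto w_{x}W_{J}$, is $W$-equivariant.
It sends $o$ to the trivial coset, so $G \subset W_{J}$.
The opposite inclusion is clear, and thus $G=W_{J}$.

\subsection{The case of a composite or infinite order.}

Assume that $m:=m(s,t)$ is composite or infinite.
Choose a divisor $k$ of $m$ with $1<k<m$; if $m=\infty$, take $k=2$.
Set $J:=\{s,t\}$, and define permutations of $Y:=\{0,1,\dots,k-1\}$ by
\begin{equation*}
s:=(0\ 1)(2\ 3)\cdots, \qquad t:=(1\ 2)(3\ 4)\cdots.
\end{equation*}
Their product is a $k$-cycle, so this is a transitive action of $W_{J}$.
Let $G \subset W_{J}$ be the stabilizer of $0$.
It has index $k$ in $W_{J}$, and $1<k<m$, so
$G$ is not a standard parabolic subgroup.
We show that it satisfies the hypotheses of Conjecture~\ref{conj:M}.

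Let $W^{J}$ be the set of minimal representatives for $W/W_{J}$.
Recall that $\ell(uc)=\ell(u)+\ell(c)$ for $u \in W^{J}$ and $c \in W_{J}$.
Identifying $W_{J}/G$ with $Y$, we write each $x \in W/G$ uniquely as
$x=u \cdot j$ with $u \in W^{J}$ and $j \in Y$.
A word in $s,t$ which moves $0$ to $j$ has at least $j$ letters, and
exactly one such word has $j$ letters. Hence
\begin{equation*}
\Ht(u \cdot j)=\ell(u)+j, \qquad \#\CR(u \cdot j)=1.
\end{equation*}
It remains to check (QP1) and (QP2).
Let $x=u \cdot j$, let $r$ be a reflection with $rx \ne x$, and let $a \in S$.
We must show that $\Ht(rx)-\Ht(x)$ is nonzero, and that it has
the same sign as $\Ht(arx)-\Ht(ax)$ unless $rx=ax$.

Suppose first that $ruW_{J}=uW_{J}$. Then $rx=u \cdot j'$ with $j' \ne j$,
and $\Ht(rx)-\Ht(x)=j'-j \ne 0$.
By Deodhar's lemma, either $au \in W^{J}$, or $au=ua'$ with $a' \in J$.
In the former case, applying $a$ does not change the difference of heights.
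In the latter case the difference becomes $a'(j')-a'(j)$.
This has the sign of $j'-j$ unless $a'$ interchanges $j$ and $j'$,
and then $rx=ax$.

Suppose next that $ruW_{J} \ne uW_{J}$, and let $\alpha$ be the positive root of $r$.
Then $u^{-1}\alpha$ is not a root of $W_{J}$, so
the sign of $w^{-1}\alpha$ is the same for all $w \in uW_{J}$.
This is the sign of $\ell(rw)-\ell(w)$. Taking minima over the coset $x$,
we see that it is also the sign of $\Ht(rx)-\Ht(x)$, which is therefore nonzero.
The same reasoning applies to the reflection $ara$ and the element $ax$.
If $r \ne a$, then the positive root of $ara$ is $a\alpha$, and
$(aw)^{-1}(a\alpha)=w^{-1}\alpha$, so the two signs agree.
If $r=a$, then $rx=ax$.

Thus $G$ is quasiparabolic, and it is a counterexample to
Conjecture~\ref{conj:M}. Both directions of Theorem~\ref{thm:unique}
are now established. \qed

\end{document}
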